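# A short proof that the bandwidth of a block caterpillar equals its local density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hung, Sysło, Weaver and West proved that the bandwidth of a block caterpillar equals its local density, and gave a linear-time layout algorithm. We give a short direct proof. One greedy rule distributes the vertices into rows, and a second orders each row. The verification consists of one density count and one check of a pendant edge.

## 1. Introduction

An *m-representation* of a graph $G$ is an injection $f:V(G)\to\mathbb Z$ with $|f(x)-f(y)|\le m$ for every edge $xy$. The *bandwidth* $B(G)$ is the least $m$ for which one exists. The *local density* is
$$\beta(G)=\max_H\left\lceil\frac{|V(H)|-1}{\operatorname{diam}H}\right\rceil ,$$
where $H$ ranges over the connected subgraphs with at least two vertices. Always $B(G)\ge\beta(G)$, because the leftmost and rightmost vertices of $H$ are joined by a path with at most $\operatorname{diam}H$ edges.

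Call a sequence of blocks a *chain* if consecutive blocks share a vertex and all other pairs are disjoint. A *block caterpillar* is a connected graph whose blocks are cliques and in which deleting the leaves produces a single vertex or the union of a chain. We ignore the trivial graphs with at most two vertices.

**Theorem** (Hung, Sysło, Weaver and West [5, Theorem 3]). *Let $G$ be a block caterpillar and let $m\ge\beta(G)$ be an integer. Then $G$ has an $m$-representation, which can be found in linear time. In particular, $B(G)=\beta(G)$.*

The representation in [5] also has a normal form, called *left-justified*. Ours has it too, as we check in Section 4.

**Previous results.** The equality $B=\beta$ was proved for caterpillars by Sysło and Zak [8] and Miller [7]. Assmann, Peck, Sysło and Zak [1] proved it for caterpillars with hairs of length at most two. It fails for some block graphs of diameter 3 and some trees of diameter 4 [5]. In general, bandwidth is not bounded by any function of local density (see [3]). Chudnovsky, Lokshtanov and Nevo [2] recently gave an approximate characterization of bandwidth by forbidden subgraphs.

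The only earlier proof of the Theorem that I know is the original one. After two lemmas on the order of leaves, it treats a single clique with leaves by three separate constructions. It then adds one clique at a time, maintaining a four-part invariant. Each step reattaches some leaves to form an auxiliary graph, bounds the density of that graph, lays it out, and splices the new layout onto the old one.

**What is new.** The contribution is a simpler proof and algorithm for the same theorem. Rule 2 below replaces all three single-clique constructions and applies to the whole graph at once. No vertex is moved after it is placed. The proof needs no auxiliary graph, inductive invariant or splicing, and it uses no outside result.

Several ingredients are borrowed. The proof in [5] also places a spine at the multiples of $m$, counts back to the last gap that is not full, and uses the degree bound for a vertex with leaves on both sides. Assigning vertices to buckets before ordering them is a familiar device in bandwidth approximation [4]. Placing a vertex when its deadline arrives is a standard scheduling idea, used for the bandwidth of interval graphs in [6].

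## 2. The construction

The hypothesis $m\ge\beta(G)$ says that
$$|V(H)|\le m\cdot\operatorname{diam}H+1\quad\text{for every connected subgraph }H. \tag{1}$$
In particular, a clique has at most $m+1$ vertices, and a closed neighbourhood $N[x]$ has at most $2m+1$.

Take a chain containing all the non-leaves (for a star, take any edge). Extend it at both ends as far as possible, and call the result $Q_0,\dots,Q_{d-1}$. For $0<i<d$, let $v_i$ be the common vertex of $Q_{i-1}$ and $Q_i$. Choose $v_0\in Q_0$ and $v_d\in Q_{d-1}$ so that $v_0,\dots,v_d$ are distinct. Put
$$I_i=Q_i\setminus\{v_i,v_{i+1}\},\qquad\text{so that } |I_i|\le m-1 .$$

The vertices of the chain are *core* vertices, and all others are *pendant*. A pendant vertex has exactly one neighbour, its *parent*, which is a core vertex. We call it a *child* of that parent.

Define a linear order $\prec$ on $V(G)$ as follows. List the core as
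$$v_0,\ I_0,\ v_1,\ I_1,\ \dots,\ I_{d-1},\ v_d,$$
with the **childless vertices first** within each $I_i$. Then insert the children of each parent **immediately before** that parent. Since the chain cannot be extended by a pendant edge,
$$v_1\preceq x\preceq v_{d-1}\quad\text{for every parent }x. \tag{2}$$

We first choose the *row* $R_i$, the set of vertices that will lie between $v_i$ and $v_{i+1}$. A child of a vertex of $\{v_j\}\cup I_j$ is *available* for the rows $R_i$ with $i\ge j-1$. A row is *full* if it has $m-1$ vertices.

> **Rule 1.** For $i=0,\dots,d-1$, start with $R_i=I_i$. Add unused available pendant vertices to $R_i$, in the order $\prec$, until $R_i$ is full or none remains.

> **Rule 2.** Put each $v_i$ at position $im$. For $i=0,\dots,d-1$, fill the positions $t=im+1,\dots,im+|R_i|$ in turn. If position $t-m$ holds a child of an unplaced vertex $x\in R_i$, put $x$ at $t$ and call $x$ *forced*. Otherwise put the $\prec$-first unplaced vertex of $R_i$ at $t$.

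Write $f(x)$ for the position of $x$.

The vertices available for a row form an initial segment of the pendant vertices under $\prec$, so Rule 1 uses pendant vertices in that order. A pendant vertex is never forced. Hence:

**(P)** *A pendant vertex is placed after all $\prec$-earlier vertices of its row. The pendant vertices appear from left to right in the order $\prec$.*

**Example.** Let $m=4$, $Q_0=\{v_0,v_1\}$, $Q_1=\{v_1,w,x,z,v_2\}$ and $Q_2=\{v_2,v_3\}$, with $w\prec x\prec z$. Give $x$ the children $x_1,\dots,x_4$, and give $z$ the children $z_1,z_2$. Positions $0,\dots,12$ receive
$$v_0\ \ x_1\ x_2\ x_3\ \ v_1\ \ x\ w\ z\ \ v_2\ \ x_4\ z_1\ z_2\ \ v_3 .$$
Here $x_1$ forces $x$ ahead of $w$.

## 3. The proof

**Lemma.** *The children of $v_i$ lie in $R_{i-1}\cup R_i$. The children of a vertex of $I_i$ lie in $R_{i-1}\cup R_i\cup R_{i+1}$. In particular, every vertex is placed.*

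*Proof.* These children are not available before $R_{i-1}$. By (2), it therefore suffices to show that, for $1\le j\le d-1$, every pendant vertex $y\prec v_j$ lies in $R_0\cup\dots\cup R_j$.

Suppose that $y$ does not. It was available for $R_j$, so $R_j$ is full. Let $h$ be least such that $R_h,\dots,R_j$ are all full. Let $H$ be the subgraph induced by these rows together with $v_h,\dots,v_{j+1}$ and $y$. Then
$$|V(H)|=(j-h+1)m+2 .$$

Let $x$ be the parent of any pendant vertex in $H$. Rule 1 has used only predecessors of $y$ in these rows, so $x\preceq v_j$. Also $x\succeq v_{h+1}$. For $h=0$ this is (2). For $h>0$ it holds because $R_{h-1}$ is not full, so the children of all core vertices before $v_{h+1}$ were used before $R_h$.

Thus $h+1\le j$, and all these parents lie in the set $C$ of core vertices from $v_{h+1}$ to $v_j$ inclusive. This set induces a subgraph of $H$ of diameter $j-h-1$, and every other vertex of $H$ has a neighbour in $C$. So $\operatorname{diam}H\le j-h+1$, contradicting (1). ∎

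**Proof that $f$ is an $m$-representation.** Each $Q_i$ lies in $[im,(i+1)m]$. By the Lemma, the children of $v_i$ lie within $m$ of $v_i$. It remains to consider a vertex $x\in I_i$ and a child $y$ of $x$.

First, $f(x)\le f(y)+m$. Otherwise, by the Lemma, $t=f(y)+m$ satisfies $im<t<f(x)$, and Rule 2 would have forced $x$ at $t$.

We now show that $f(y)\le f(x)+m$. By the Lemma this is clear unless $y\in R_{i+1}$, so assume that $y\in R_{i+1}$. Then $R_{i-1}$ and $R_i$ are full, since $y$ was available for both.

*Case 1: $x$ is not forced.* Let $z$ be a vertex of $R_i$ to the right of $x$. Then $z\succ x\succ y$. Since $z$ lies to the left of $y$, it is not pendant, by (P). So $z\in I_i$, and $z$ has a child because childless vertices come first in $I_i$. This child lies to the right of $y$ by (P), and hence in $R_{i+1}$ by the Lemma.

Distinct vertices $z$ have distinct children. So at least as many vertices follow $y$ in $R_{i+1}$ as follow $x$ in the full row $R_i$. Therefore
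$$(i+2)m-1-f(y)\ \ge\ (i+1)m-1-f(x),$$
which is the required inequality.

*Case 2: $x$ is forced.* Then $x$ has a child $u\in R_{i-1}$ with $f(u)=f(x)-m$. All positions from $f(u)$ to $f(y)$ are occupied, since $R_{i-1}$ and $R_i$ are full. Moreover:

- Every pendant vertex between $u$ and $y$ is a child of $x$, by (P).
- Every vertex of $I_{i-1}$ precedes $u$ under $\prec$, so it lies to the left of $u$, by (P).
- Every $z\in I_{i+1}$ lies to the right of $y$. If $z$ is not forced, this holds because $y\prec z$. If $z$ is forced, it lies to the right of one of its children, which lies to the right of $y$ by (P).

So these positions hold only children of $x$ and vertices of $Q_i$, all of which belong to $N[x]$. Since $|N[x]|\le 2m+1$, we get $f(y)\le f(u)+2m=f(x)+m$. ∎

**Running time.** Depth-first search gives the blocks, and hence the chain and the order $\prec$, in linear time. Rule 1 is one pass through the pendant vertices. Merging those chosen for $R_i$ with $I_i$ lists $R_i$ in the order $\prec$. Rule 2 is one pass through this list, skipping vertices already placed. The occupant of position $t-m$, if any, is entry $t-im$ of the finished previous row. Thus the two rules take $O(|V(G)|)$ steps, whatever the value of $m$.

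Taking $m=\beta(G)$ gives $B(G)=\beta(G)$, and the Theorem is proved. ∎

## 4. The normal form and the compact input of [5]

Nothing in this section is needed above. It checks that the construction also gives the remaining details of the original statement.

**Left-justification.** This notion is defined in [5] relative to a chain whose end blocks $\{v_0,v_1\}$ and $\{v_{d-1},v_d\}$ are edges with $v_0$ and $v_d$ leaves. Any such chain can serve as ours. Let $J_i=\{im+1,\dots,(i+1)m-1\}$. The conditions are as follows.

- *$f(v_i)=im$, and the filled positions of $J_i$ precede the unfilled ones.* This is part of Rule 2.

- *If $J_i$ is not full, no leaf adjacent to $Q_i$ lies in $J_{i+1}$.* All children of vertices of $Q_i$ are available for $R_i$, so this follows from Rule 1.

- *The vertices of $Q_i\setminus\{v_{i+1}\}$ lie to the left of the leaves adjacent to $v_{i+1}$, other than $v_0$ itself.* This follows from the Lemma and (P).

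- *The representation is faithful: leaves with different neighbours appear in the order of those neighbours.* The leaves $v_0$ and $v_d$ occupy the extreme positions, which is consistent with this by (2). By (P), it remains to show that parents appear in the order $\prec$. Only parents $x\prec x'$ in the same $I_i$ need checking. If $x'$ is not forced, then $x$ was placed before it. If $x'$ is forced by a child $u'$, then any child $u$ of $x$ gives $f(x)\le f(u)+m<f(u')+m=f(x')$.

The second condition is printed in [5] for all neighbours of $Q_i$, but it must be read as a condition on leaves. The vertices of $I_{i+1}$ are neighbours of $v_{i+1}\in Q_i$. They lie in $J_{i+1}$ in every $m$-representation with $f(v_j)=jm$ for all $j$, even when $m$ is so large that no $J_i$ is full.

**Compact input.** In [5] the graph is described by its cliques and the number of children of each core vertex. Our rules can then process siblings in runs. A run ends only at a core vertex, at a change of parent, or at the end of a row. A vertex can be forced only $m$ positions after its first child. These deadlines arise in increasing order and can be kept in a queue. The number of arithmetic operations is therefore linear in the number of core vertices.
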